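\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\numberwithin{equation}{section}

\begin{document}
\title{On the number of integral zeros of Krawtchouk polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent
Let $K^n_k$ be the binary Krawtchouk polynomial of length $n$ and degree $1\le k<n/2$. Krasikov and Litsyn conjectured that the number of its integral zeros is bounded by an absolute constant. We prove that this number is at most $2\log_2(n/2)$, uniformly in $k$, and that it can be large only when $n$ is $2$-adically very close to a comparatively small integer. This gives the conjecture in all degrees for an explicit set of lengths, although not for every length. We also prove a logarithmic bound for every other alphabet size.

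\medskip
\noindent Keywords and Phrases: Krawtchouk polynomials, integral zeros, $\la$-invariant.

\smallskip
\noindent Mathematics Subject Classification 2020: 33C45, 11S05, 11D45, 05E30.
\end{abstract}

\section{Introduction}

Integral zeros of Krawtchouk polynomials have been studied since Lloyd \cite{Ll} found that they govern the existence of perfect codes. They also decide the invertibility of Radon transforms on the hypercube \cite{DG}, and they occur in switching reconstruction of graphs \cite{St} and in the study of quantum entanglement \cite{HKL}. Chihara--Stanton \cite{CS} and Habsieger--Stanton \cite{HS} constructed infinite families of such zeros. Stroeker--de Weger \cite{SW} determined all of them in degrees $6$ and $7$ in the binary case. For alphabets with at least three letters, Hong \cite{Ho} showed that in degree at least three the zeros cannot all be integers. The question of how many integral zeros a single polynomial can have was taken up by Krasikov and Litsyn \cite{KL96} (see also \cite{KL01}), who gave non-existence criteria and upper bounds, and conjectured that in the binary case this number is bounded. It is this question that we address here.

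We first fix notation. For integers $q\ge 2$ and $n\ge 0$, the polynomials $K^n_k(x;q)\in\Q[x]$ are defined by
\begin{equation}\label{gen}
\sum_{k\ge 0}K^n_k(x;q)\,z^k=(1-z)^x\big(1+(q-1)z\big)^{n-x},
\end{equation}
and we write $K^n_k(x)=K^n_k(x;2)$. The binary polynomials have symmetries $x\mapsto n-x$ and $k\mapsto n-k$ (Lemma \ref{sym}). Moreover $K^{2k}_k$ vanishes at every odd integer between $0$ and $2k$. One therefore takes $1\le k<n/2$ and sets
\[ N(k,n)=\#\{x\in\Z \mid 0\le x<n/2,\ K^n_k(x)=0\}. \]

\begin{conjecture}[Krasikov--Litsyn \cite{KL96}]\label{conj}
$N(k,n)$ is bounded by an absolute constant. More precisely, $N(k,n)\le 4$.
\end{conjecture}

Our first result holds for all lengths and degrees (see Theorem \ref{main} for a more precise version). We know of no earlier bound which is uniform in $k$ and logarithmic in $n$.

\begin{theorem}\label{A}
If $1\le k<n/2$, then $K^n_k$ has at most $2\log_2(n/2)$ integral zeros, and
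\[ N(k,n)\le \log_2(n/2). \]
\end{theorem}

Equivalently, if $a$ and $b$ are distinct positive integers, then at most $2\log_2\big((a+b)/2\big)$ of the $a+b+1$ coefficients of $(1-z)^a(1+z)^b$ vanish (Corollary \ref{coeff}).

For most lengths much more is true. Our second result says that many zeros force a strong congruence on $n$, and that this congruence does not involve $k$ (see Theorem \ref{crit} for the exact form).

\begin{theorem}\label{B}
Let $t\ge1$, and suppose that $N(k,n)\ge t$ for some $1\le k<n/2$. Then there is an integer $d$ with $t\le d\le\log_2(n/2)$ such that the least non-negative residue $r$ of $n$ modulo $2^{d+1}$ satisfies
\[ 2d-2-2\log_2 d\ \le\ r\ \le\ 2d. \]
\end{theorem}

It follows that the inequality $N(k,n)\le4$ holds for all $k$ whenever $n$ lies in an explicit set of lower density greater than $0.92$ (Corollary \ref{density}). If $n$ is a power of $2$, then $N(k,n)\le 1$, and this is best possible (Proposition \ref{power}).

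For larger alphabets no degree has to be excluded (see Theorem \ref{mainq}).

\begin{theorem}\label{C}
If $q\ge3$ and $1\le k\le n$, then $K^n_k(x;q)$ has at most $2\log_3 n$ integral zeros.
\end{theorem}

We do not prove Conjecture \ref{conj} for every $n$. Our argument counts zeros in $\Z_2$, and for such zeros the order of magnitude in Theorem \ref{A} cannot be improved (Proposition \ref{optimal}). A proof of the full conjecture therefore has to use more than the $2$-adic integrality of the zeros.

The method is to bound the number of zeros by a $\la$-invariant (that is, a Weierstrass degree), as in Strassmann's theorem \cite{Str}. In the binary case we restrict to each parity class of $x$. A classical quadratic transformation then splits off the factor $n-2k$, which accounts for the degenerate degree $k=n/2$. What remains has hypergeometric coefficients, whose valuations can be computed exactly. The closest uses of such ideas known to us are due to Cullinan \cite{Cu}, who applies $2$-adic Newton polygons to the irreducibility of Krawtchouk polynomials, and to Kadets--Mangoubi \cite{KM}, who use $2$-adic interpolation and Newton polygons to study shared roots of Legendre polynomials. Our proofs do not depend on these papers.

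The paper is arranged as follows. Section \ref{alg} contains two elementary $p$-adic lemmas. In Section \ref{local} we expand the Krawtchouk polynomials in falling factorials and derive inequalities for their $\la$-invariants. Theorems \ref{A} and \ref{C} are proved in Section \ref{first}, and Theorem \ref{B} in Section \ref{second}. Section \ref{ex} gives examples, including some in which the bound by the $\la$-invariant is attained.

\section{Algebraic preliminaries}\label{alg}

In this section $p$ is any prime and $v_p$ is the valuation on $\Q_p$ with $v_p(p)=1$. We write $\ff{y}{j}=y(y-1)\cdots(y-j+1)$, with $\ff{y}{0}=1$.

\subsection{The $\la$-invariant of a polynomial}

\begin{defn}
For a non-zero polynomial $f=\sum_j a_jy^j\in\Q_p[y]$, let $\la_p(f)$ be the largest index $j$ at which $v_p(a_j)$ is minimal.
\end{defn}

The second part of the next lemma is Strassmann's theorem for polynomials.

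\begin{lemma}\label{strass}
Let $f=\sum_j c_j\,\ff{y}{j}\in\Q_p[y]$ be non-zero.
\begin{enumerate}
\item[$(i)$] $\la_p(f)$ is the largest index $j$ at which $v_p(c_j)$ is minimal.
\item[$(ii)$] Counted with multiplicity, $f$ has at most $\la_p(f)$ zeros in $\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the index described in (i). Each $\ff{y}{j}$ is monic of degree $j$ with integer coefficients. Hence $f/c_d$ lies in $\Z_p[y]$, and its reduction modulo $p$ is monic of degree $d$. This proves (i).

Let $\alpha_1,\dots,\alpha_r\in\Z_p$ be zeros of $f$, listed with multiplicity. The polynomial $\prod_i(y-\alpha_i)$ is monic, so it divides $f/c_d$ in $\Z_p[y]$. Reducing modulo $p$ gives $r\le d$.
\end{proof}

\subsection{Valuations of binomial coefficients}

We need the following well-known estimate.

\begin{lemma}\label{binom}
Let $1\le t\le M$ be integers. There is an integer $i$ with $0\le i<t$ such that
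\[ v_p(t)+v_p\binom Mt\le v_p(M-i). \]
In particular, $v_p\binom Mt\le\log_pM$.
\end{lemma}

\begin{proof}
Expanding $(t-1)!/\ff{X}{t}$ in partial fractions and putting $X=M$, we obtain
\[ \frac{1}{t\binom Mt}=\sum_{i=0}^{t-1}(-1)^{t-1-i}\binom{t-1}{i}\frac1{M-i}. \]
The right side has valuation at least $-\max_i v_p(M-i)$. The last assertion follows from $1\le M-i\le M$.
\end{proof}

\section{Krawtchouk polynomials over local fields}\label{local}

\subsection{Symmetries}

The following identities are standard.

\begin{lemma}\label{sym}
Let $0\le k\le n$. Then $K^n_k(n-x)=(-1)^kK^n_k(x)$. For integers $0\le x\le n$, we also have
\[ K^n_{n-k}(x)=(-1)^xK^n_k(x),\qquad \binom nxK^n_k(x)=\binom nkK^n_x(k). \]
\end{lemma}

\begin{proof}
For the first identity, replace $z$ by $-z$ in \eqref{gen}. For the second, note that the right side of \eqref{gen} is now a polynomial of degree $n$ in $z$, and reverse its coefficients. The third holds because
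\[ \sum_{x,k=0}^n\binom nxK^n_k(x)\,w^xz^k=(1+z+w-wz)^n \]
is symmetric in $w$ and $z$.
\end{proof}

\subsection{Binary case}\label{binary}

From now on $v=v_2$. In this subsection we fix $1\le k<n/2$ and $\ep\in\{0,1\}$, and we put
\[ m_\ep=\left\lfloor\frac{n-\ep}{2}\right\rfloor. \]
Since $2k\le n-1$, we have $k\le m_\ep\le n/2$. The expansion below is a form of the quadratic transformation of the hypergeometric series.

\begin{proposition}\label{expansion}
We have $K^n_k(\ep)\ne0$, and in $\Q[y]$ we have
\[ K^n_k(2y+\ep)=K^n_k(\ep)\sum_{j=0}^kc_j\,\ff{y}{j},\qquad
c_j=\frac{(-4)^j\,\ff{k}{j}\,\ff{(n-k)}{j}}{j!\,\ff{(n-\ep)}{2j}}. \]
All of $c_0,\dots,c_k$ are non-zero.
\end{proposition}

\begin{proof}
Since $(1-z)^2=(1+z)^2-4z$, the series \eqref{gen} at $q=2$ and $x=2y+\ep$ equals
\[ (1-z)^\ep(1+z)^{n-\ep}\left(1-\frac{4z}{(1+z)^2}\right)^{y}
=\sum_{j\ge0}\binom yj(-4z)^j(1-z)^\ep(1+z)^{n-\ep-2j}. \]
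Thus $K^n_k(2y+\ep)=\sum_{j=0}^k(-4)^jb_j\binom yj$, where $b_j$ is the coefficient of $z^{k-j}$ in $(1-z)^\ep(1+z)^{n-\ep-2j}$. For $\ep=0$ we have $b_j=\binom{n-2j}{k-j}$. For $\ep=1$ we have
\[ b_j=\binom{n-2j-1}{k-j}-\binom{n-2j-1}{k-j-1}=\frac{n-2k}{n-2j}\binom{n-2j}{k-j}. \]
In both cases,
\[ b_j=(n-2k)^\ep\,\frac{(n-\ep-2j)!}{(k-j)!\,(n-k-j)!}, \]
which is non-zero because $n>2k$. Setting $y=0$ gives $K^n_k(\ep)=b_0$. Finally $b_j/b_0=\ff{k}{j}\,\ff{(n-k)}{j}/\ff{(n-\ep)}{2j}$, which is the stated formula.
\end{proof}

\begin{lemma}\label{ratio}
If $j\ge0$, $t\ge1$ and $j+t\le k$, then
\[ v(c_{j+t})-v(c_j)=t+v\binom{k-j}{t}+v\binom{n-k-j}{t}-v\binom{j+t}{t}-v\binom{m_\ep-j}{t}. \]
\end{lemma}

\begin{proof}
We have
\[ \frac{c_{j+t}}{c_j}=\frac{(-4)^t\,\ff{(k-j)}{t}\,\ff{(n-k-j)}{t}}{\ff{(j+t)}{t}\,\ff{(n-\ep-2j)}{2t}}. \]
Among the $2t$ factors of $\ff{(n-\ep-2j)}{2t}$, the even ones are $2(m_\ep-j-i)$ for $0\le i<t$. This product therefore has valuation $t+v\big(\ff{(m_\ep-j)}{t}\big)$. Now write each of the four falling factorials of length $t$ as $t!$ times a binomial coefficient. The factors $t!$ cancel, and the formula follows.
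\end{proof}

\begin{defn}
Let $\la_\ep(k,n)$ be the invariant $\la_2$ of the polynomial $K^n_k(2y+\ep)\in\Q_2[y]$.
\end{defn}

The next inequality is the main step. The two terms of Lemma \ref{ratio} that involve $k$ have the favourable sign, so $k$ drops out.

\begin{proposition}\label{key}
Let $d=\la_\ep(k,n)$. Then $d\le k$, and for every integer $t$ with $1\le t\le d$ we have
\[ t\le v\binom dt+v\binom{m_\ep-d+t}{t}. \]
\end{proposition}

\begin{proof}
By Proposition \ref{expansion} and Lemma \ref{strass}(i), we have $d\le k$ and $v(c_d)\le v(c_{d-t})$. Apply Lemma \ref{ratio} with $j=d-t$, and discard the non-negative terms $v\binom{k-j}t$ and $v\binom{n-k-j}t$.
\end{proof}

\subsection{Non-binary case}

For $q\ge3$ there is no need to pass to residue classes.

\begin{proposition}\label{keyq}
Let $1\le k\le n$, and let $p$ be a prime such that $\kappa=v_p(q)-\frac1{p-1}$ is positive. Then
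\[ \la_p\big(K^n_k(x;q)\big)\le\kappa^{-1}\log_pn. \]
\end{proposition}

\begin{proof}
Write $1-z=\big(1+(q-1)z\big)-qz$ in \eqref{gen} and expand as before. This gives the usual formula
\[ K^n_k(x;q)=\sum_{j=0}^k(-q)^j(q-1)^{k-j}\binom{n-j}{k-j}\binom xj. \]
Since $\binom{n-j}{k-j}\binom nj=\binom nk\binom kj$, it may be rewritten as
\[ K^n_k(x;q)=(q-1)^k\binom nk\sum_{j=0}^ke_j\,\ff{x}{j},\qquad
e_j=\left(\frac{-q}{q-1}\right)^j\frac{\binom kj}{j!\binom nj}. \]
The hypothesis implies that $p\mid q$, so $q-1$ is a $p$-adic unit. Using $v_p(j!)\le j/(p-1)$ and Lemma \ref{binom}, we obtain $v_p(e_j)\ge\kappa j-\log_pn$ for $1\le j\le k$. If the $\la$-invariant is $d\ge1$, then $v_p(e_d)\le v_p(e_0)=0$ by Lemma \ref{strass}(i). Hence $\kappa d\le\log_pn$.
\end{proof}

\section{First main result}\label{first}

We now prove Theorem \ref{A} in the following form.

\begin{theorem}\label{main}
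Let $1\le k<n/2$, and write $\la_\ep=\la_\ep(k,n)$.
\begin{enumerate}
\item[$(i)$] For $\ep\in\{0,1\}$, the polynomial $K^n_k$ has at most $\la_\ep$ zeros in $\ep+2\Z_2$, and $\la_\ep\le\log_2m_\ep$. In particular, it has at most $2\log_2(n/2)$ zeros in $\Z_2$.
\item[$(ii)$] If $n$ is odd, then $N(k,n)\le\la_0$. If $n$ is even, then $N(k,n)\le\lfloor\la_0/2\rfloor+\lfloor\la_1/2\rfloor$. In both cases,
\[ N(k,n)\le\max(\la_0,\la_1)\le\log_2(n/2). \]
\end{enumerate}
\end{theorem}

\begin{proof}
The bound on the number of zeros in $\ep+2\Z_2$ is Lemma \ref{strass}(ii). If $d=\la_\ep\ge1$, then Proposition \ref{key} with $t=d$ and Lemma \ref{binom} give
\begin{equation}\label{top}
d\le v\binom{m_\ep}{d}\le\log_2m_\ep.
\end{equation}
If $\la_\ep=0$, the inequality $\la_\ep\le\log_2m_\ep$ holds because $m_\ep\ge k\ge1$. This proves (i).

By Lemma \ref{sym}, the zeros $x$ counted by $N(k,n)$ give $N(k,n)$ disjoint pairs $\{x,n-x\}$, each consisting of two distinct integral zeros. If $n$ is odd, each pair contains one even zero, so there are at most $\la_0$ pairs. If $n$ is even, the two members of a pair have the same parity, so at most $\lfloor\la_\ep/2\rfloor$ pairs have parity $\ep$. This proves (ii).
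\end{proof}

\begin{corollary}\label{coeff}
Let $a$ and $b$ be distinct positive integers, and put $n=a+b$. At most $2\log_2(n/2)$ of the coefficients of $1,z,\dots,z^n$ in $(1-z)^a(1+z)^b$ are zero.
\end{corollary}

\begin{proof}
Replacing $z$ by $-z$ if necessary, we may assume that $a<n/2$. The coefficient of $z^j$ is $K^n_j(a)$. By Lemma \ref{sym}, it vanishes if and only if $K^n_a(j)=0$. Now apply Theorem \ref{main}(i).
\end{proof}

Theorem \ref{C} is contained in the next statement.

\begin{theorem}\label{mainq}
Let $q\ge3$ and $1\le k\le n$. If $p$ is an odd prime dividing $q$, then $K^n_k(x;q)$ has at most $\frac{p-1}{p-2}\log_pn$ zeros in $\Z_p$. If $4\mid q$, then it has at most $\log_2n$ zeros in $\Z_2$. In every case it has at most $2\log_3n$ integral zeros.
\end{theorem}

\begin{proof}
Apply Proposition \ref{keyq} and Lemma \ref{strass}(ii). In the first case $\kappa\ge(p-2)/(p-1)$, and in the second $\kappa\ge1$. Every $q\ge3$ falls under at least one of the two cases, and both bounds are at most $2\log_3n$.
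\end{proof}

\subsection{Appendix: Optimality over $\Z_2$}

The bound of Theorem \ref{main}(i) for zeros in $\Z_2$ is sharp up to a constant factor.

\begin{proposition}\label{optimal}
Let $k\ge1$ and $n=2^{4k}+k-1$. Then $K^n_k$ has $k$ distinct zeros in $\Z_2$, and $k>(\log_2n-1)/4$.
\end{proposition}

\begin{proof}
By \eqref{gen}, we have $k!\,K^n_k(x)=P(x,n)$, where
\[ P(x,w)=\sum_{j=0}^k(-1)^j\binom kj\ff{x}{j}\,\ff{(w-x)}{k-j}\in\Z[x,w]. \]
As a polynomial in $x$, this has degree $k$ and leading coefficient $(-2)^k$. For an integer $0\le i\le k-1$, the polynomial $(1-z)^i(1+z)^{k-1-i}$ has degree less than $k$, so $P(i,k-1)=0$. Therefore $P(x,k-1)=(-2)^k\ff{x}{k}$. Its derivative at $x=i$ has valuation
\[ e=k+v\big(i!\,(k-1-i)!\big)\le 2k-1. \]
Since $n\equiv k-1\pmod{2^{4k}}$, the value $P(i,n)$ has valuation at least $4k>2e$, while $\frac{\partial P}{\partial x}(i,n)$ has valuation $e$. Hensel's lemma gives a zero $x_i\in\Z_2$ of $P(x,n)$ with $v(x_i-i)\ge4k-e>2k$. These $k$ zeros are distinct, because $0,\dots,k-1$ are distinct modulo $2^{2k}$. The last assertion follows from $n<2^{4k+1}$.
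\end{proof}

\section{Lengths admitting many zeros}\label{second}

So far we have used Proposition \ref{key} only for $t=d$. One further value of $t$ confines $m_\ep$ to very few residue classes.

\begin{theorem}\label{crit}
Let $1\le k<n/2$ and $\ep\in\{0,1\}$, and suppose that $d=\la_\ep(k,n)\ge1$. Then $m_\ep\ge2^d$, and there is an integer $s$ with $0\le s<d$ such that
\[ 2^s\ \Big|\ \binom ds\qquad\text{and}\qquad m_\ep\equiv d-1-s\pmod{2^{d+v(d)}}. \]
Moreover, $s\le\log_2d$.
\end{theorem}

\begin{proof}
Write $m=m_\ep$. The inequality $m\ge2^d$ is part of \eqref{top}. By \eqref{top} and Lemma \ref{binom}, there is an integer $i$ with $0\le i<d$ and
\[ v(m-i)\ge d+v(d). \]
Put $s=d-1-i$. Then the congruence holds, and for $s=0$ there is nothing more to prove.

Suppose that $s\ge1$. For $1\le l\le s$ we have $v(l)<d\le v(m-i)$, and so $v(m-i-l)=v(l)$. It follows that
\[ \binom{m-d+s}{s}=\binom{m-i-1}{s}=\prod_{l=1}^s\frac{m-i-l}{l} \]
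is odd. Proposition \ref{key} with $t=s$ now reads $s\le v\binom ds$. By Lemma \ref{binom}, the right side is at most $\log_2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{main}(ii), there is an $\ep$ such that $d=\la_\ep(k,n)$ satisfies $t\le d\le\log_2(n/2)$. Write $n=2m_\ep+e$, where $e\in\{0,1,2\}$. With $s$ as in Theorem \ref{crit}, we have $n\equiv2(d-1-s)+e\pmod{2^{d+1}}$. The integer $2(d-1-s)+e$ is non-negative, is at least $2d-2-2\log_2d$, and is at most $2d<2^{d+1}$.
\end{proof}

\begin{defn}
For $t\ge1$, let $\mathcal E_t$ be the set of positive integers $m$ for which there are integers $d\ge t$ and $0\le s<d$ with
\[ m\ge2^d,\qquad 2^s\ \Big|\ \binom ds,\qquad m\equiv d-1-s\pmod{2^{d+v(d)}}. \]
\end{defn}

Whether $m\in\mathcal E_t$ is decided by testing the values $d\le\log_2m$.

\begin{corollary}\label{density}
Suppose that one of the following holds.
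\begin{enumerate}
\item[$(a)$] $n$ is odd and $(n-1)/2\notin\mathcal E_5$.
\item[$(b)$] $n$ is even and neither $n/2$ nor $n/2-1$ lies in $\mathcal E_6$.
\end{enumerate}
Then $N(k,n)\le4$ for all $1\le k<n/2$. The set of these $n$ has lower density greater than $0.92$.
\end{corollary}

\begin{proof}
By Theorem \ref{crit}, we have $\la_0\le4$ in case (a), and $\la_0,\la_1\le5$ in case (b). The first assertion then follows from Theorem \ref{main}(ii).

Let $a(d)$ be the number of integers $0\le s<d$ with $2^s\mid\binom ds$. Lemma \ref{binom} gives $a(d)\le1+\log_2d$. Only values $d\le\log_2M$ contribute to $\mathcal E_t\cap[1,M]$, so this set has at most $\sigma_tM+O(\log^2M)$ elements, where
\[ \sigma_t=\sum_{d\ge t}a(d)\,2^{-d-v(d)}. \]
For $d=5,6,7,8,9$ one finds $a(d)=1,2,1,4,2$ respectively. For $d\ge10$ we have $a(d)\le d/2$. Hence
\[ \sigma_6\le\frac2{2^7}+\frac1{2^7}+\frac4{2^{11}}+\frac2{2^9}+\sum_{d\ge10}\frac{d}{2^{d+1}}=\frac{41}{1024},
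\qquad \sigma_5=\sigma_6+\frac1{32}\le\frac{73}{1024}. \]
The integers $n$ satisfying neither (a) nor (b) therefore have upper density at most $(\sigma_5+2\sigma_6)/2\le155/2048<0.08$.
\end{proof}

\section{Examples}\label{ex}

\subsection{Cases of equality}

Taking $j=0$ in Lemma \ref{ratio}, we see that $\la_\ep(k,n)$ is the largest $t\in\{0,\dots,k\}$ which minimizes
\[ v(c_t)=t+v\binom kt+v\binom{n-k}t-v\binom{m_\ep}t. \]
We compute this for two known examples of degree five. With $u=n-2x$, one has
\[ 120\,K^n_5(x)=u^5-10(n-2)u^3+(15n^2-50n+24)u. \]

For $n=67$ the right side is $u(u^2-121)(u^2-529)$, so the integral zeros are $22$, $28$, $39$ and $45$. Here $m_0=m_1=33$, and the values of $v(c_t)$ for $t=0,\dots,5$ are $0,2,-1,2,1,3$. Thus $\la_0=\la_1=2$, and the bound of Theorem \ref{main}(i) is attained in both parity classes.

For $n=36$ the right side is $u(u^2-64)(u^2-276)$, and the even zeros are $14$, $18$ and $22$. Here $m_0=18$, and the values of $v(c_t)$ are $0,0,3,0,2,2$. Thus $\la_0=3$, and the bound is again attained. Note that $18\equiv2\pmod 8$, as Theorem \ref{crit} requires for $d=3$ and $s=0$.

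\subsection{Lengths near a power of two}

The congruence in Theorem \ref{crit} restricts $d$ from above as well as restricting $m_\ep$. This gives bounds that do not grow with the length.

\begin{proposition}\label{power}
Let $n=2^a+c$ with $0\le c<2^a$, and let $1\le k<n/2$. Then $N(k,n)\le c+2$. If $c=0$, then $N(k,n)\le1$, with equality when $k=2$ and $a\ge4$ is even.
\end{proposition}

\begin{proof}
We have $m_\ep=2^{a-1}+\gamma_\ep$, where $\gamma_\ep=\lfloor(c-\ep)/2\rfloor\ge-1$. Suppose that $d=\la_\ep(k,n)\ge1$, and let $s$ be as in Theorem \ref{crit}. Since $2^d\le m_\ep<2^a$, we have $d\le a-1$. Hence $d-1-s$ is the least non-negative residue of $\gamma_\ep$ modulo $2^d$.

If $\gamma_\ep=-1$, this residue is $2^d-1\ge d$, which is impossible. Otherwise $d-1-s\le\gamma_\ep\le c/2$. As $s\le\lfloor\log_2d\rfloor\le d/2$, it follows that $d\le c+2$. Theorem \ref{main}(ii) now gives $N(k,n)\le c+2$.

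If $c=0$, then $\gamma_1=-1$, so the argument shows that $\la_1=0$ and $\la_0\le2$. Therefore $N(k,n)\le\lfloor\la_0/2\rfloor\le1$. Finally, $2K^n_2(x)=(n-2x)^2-n$ vanishes at $x=(n-\sqrt n)/2$, which is an integer when $a\ge4$ is even.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{CS} L. Chihara and D. Stanton, Zeros of generalized Krawtchouk polynomials, J. Approx. Theory 60 (1990), 43--57.

\bibitem{Cu} J. Cullinan, On the irreducibility of the Krawtchouck polynomials, arXiv:2212.07539.

\bibitem{DG} P. Diaconis and R. L. Graham, The Radon transform on $\Z_2^k$, Pacific J. Math. 118 (1985), 323--345.

\bibitem{HS} L. Habsieger and D. Stanton, More zeros of Krawtchouk polynomials, Graphs Combin. 9 (1993), 163--172.

\bibitem{HKL} J. Heo, Y.-H. Kiem and C.-h. Lee, Integral zeros of Krawtchouk polynomials and quantum entanglements, arXiv:2611.08518.

\bibitem{Ho} Y. Hong, On the nonexistence of nontrivial perfect $e$-codes and tight $2e$-designs in Hamming schemes $H(n,q)$ with $e\ge3$ and $q\ge3$, Graphs Combin. 2 (1986), 145--164.

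\bibitem{KM} B. Kadets and D. Mangoubi, Root sharing and $2$-adic interpolation for Legendre polynomials, arXiv:2611.09312.

\bibitem{KL96} I. Krasikov and S. Litsyn, On integral zeros of Krawtchouk polynomials, J. Combin. Theory Ser. A 74 (1996), 71--99.

\bibitem{KL01} I. Krasikov and S. Litsyn, Survey of binary Krawtchouk polynomials, in: Codes and Association Schemes, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 56, Amer. Math. Soc., 2001, 199--211.

\bibitem{Ll} S. P. Lloyd, Binary block coding, Bell System Tech. J. 36 (1957), 517--535.

\bibitem{St} R. P. Stanley, Reconstruction from vertex-switching, J. Combin. Theory Ser. B 38 (1985), 132--138.

\bibitem{Str} R. Strassmann, \"Uber den Wertevorrat von Potenzreihen im Gebiet der $p$-adischen Zahlen, J. Reine Angew. Math. 159 (1928), 13--28.

\bibitem{SW} R. J. Stroeker and B. M. M. de Weger, On integral zeroes of binary Krawtchouk polynomials, Nieuw Arch. Wisk. (4) 17 (1999), 175--186.

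\end{thebibliography}
\end{document}
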